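\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hausdorff dimension and critical Hausdorff measure of graphs of H\"older and Besov functions on fractal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
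\maketitle

\begin{abstract}
We find the largest Hausdorff dimension of the graph, over a given Borel set, of a continuous $\R^N$-valued function in $B^\sigma_{pq}(\R^n)$, for all $\sigma>0$ and $0<p,q\le\infty$. The same value holds for Besov spaces on $d$-sets. There, whenever it exceeds $d$, we also decide whether the corresponding Hausdorff measure of the graph must be zero, must be finite, or can fail to be $\sigma$-finite. For H\"older functions the critical measure can be positive over every Borel set with $\HH^d>0$. In particular, every such set is mapped onto $[0,1]^N$, $N>d$, by a H\"older map of exponent $d/N$.
\end{abstract}

\section{Introduction}

How large can the graph of a function of given smoothness be over a set of given dimension? For real H\"older functions of exponent $s\in(0,1)$ on compact sets of dimension $d$, Kahane \cite{Kah} obtained the sharp bound $\min\{d+1-s,d/s\}$. Roueff \cite[Theorem 4.8]{Rou}, see also \cite{Rou2}, treated real functions in Besov spaces on cubes, with $0<s\le1$ and $0<p\le\infty$. Carvalho and Caetano \cite{CC} passed to $d$-sets $K$. They proved that Kahane's number is the supremum of $\dim_H\Gamma(f)$ over the real continuous $f\in\BB^s_{pq}(K)$, provided $p\ge1$ and $0<s\le1$. Recently De Lellis, Chang and Mayboroda \cite{DCM} went beyond dimension in the Euclidean case: a real function in $W^{s,p}=B^s_{pp}(\R^n)$, $0<s<1$, $1\le p<\infty$, has a graph of zero $\HH^{n+1-s}$ measure. The parallel problem for images is studied in \cite{Kau,BMT,HH,AC}.

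Our first purpose is to remove the restrictions on the parameters, on the set and on the target. Let $E\subset\R^n$ be an uncountable Borel set of dimension $d$, and let $\sigma>0$ and $0<p,q\le\infty$. Put
\begin{equation}\label{par}
s:=\sigma-\frac{n-d}{p},\qquad \gamma:=\sigma-\frac np=s-\frac dp .
\end{equation}
We show that the largest dimension of the graph over $E$ of a continuous $\R^N$-valued function in $B^\sigma_{pq}(\R^n)$ is
\begin{equation}\label{H}
H:=\max\{d,H_0\},\qquad
H_0:=\begin{cases}
\min\{d+N(1-s),\,d/s\}&\text{if }\gamma>0,\\
\max\{p,q\}&\text{if }\gamma=0,\ q\le1,\ p<N,\\
d+N-s_+\min\{p,N\}&\text{otherwise.}
\end{cases}
\end{equation}
The value is attained, and by a prevalent set of functions. It is also the maximum for the continuous functions in $\BB^s_{pq}(K)$, for every $s>0$ (Theorems \ref{upper} and \ref{sharp}, Corollary \ref{dsets}).

Formula \eqref{H} has features that cannot be seen when $p\ge N$. Take real functions on a $d$-set with $d<p<1$. The maximal dimension tends to $1$ as $s$ increases to $d/p$, and to $p$ as $s$ decreases to $d/p$. At $s=d/p$ it equals $\min\{1,\max\{p,q\}\}$, so the fine index $q$ selects a point of the gap.

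Our second purpose is to settle what happens at the exponent $H$ itself. On $d$-sets, Theorem \ref{critical} does this for all parameters with $H>d$. It contains the graph theorem of \cite{DCM} and shows, for instance, that this theorem fails in $B^s_{1q}$ as soon as $q>1$. When $H=d$ the critical measure is always positive, and we do not study its finiteness.

The case $q=\infty$ requires H\"older functions whose graphs have \emph{positive} critical measure. On an interval such functions are known (Rajala; see \cite[Section 6]{MM}). Theorem \ref{holder} provides them on every Borel set with $\HH^d(E)>0$. When $d=Ns$ it gives a $(d/N)$-H\"older map of $E$ onto $[0,1]^N$. For $E=[0,1]^d$ this is Arnold's problem 1988--5, solved recently by Badger and Palmer \cite{BP} and by Shchepin \cite{Shc}. For general sets, Keleti, M\'ath\'e and Zindulka \cite{KMZ} give every exponent smaller than $d/N$. The Lipschitz analogue $d=N$ is false in general (see \cite{KMZ}), although G\'asp\'ar \cite{Gas} has proved it for $d=N=n$.

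Several ideas are borrowed. For the upper bounds we sort points by the decay of wavelet coefficients, as in Jaffard's multifractal estimates \cite{Jaf}. We also use a stopping time similar to Kaufman's \cite{Kau} and a vector-valued form of Roueff's aggregation method \cite{Rou,CC}. The lower bounds for the dimension use random series and energy integrals, as in \cite{Kah,Hunt,Kau,BMT}. They also use extension from sets of capacity zero, which goes back to Wallin \cite{Wal}; see \cite{Net} for Besov capacities and \cite{HT} for space-filling maps of critical smoothness. That a merely continuous function can add $N$ to the dimension of its domain is known from \cite{BH,BDE}. Theorem \ref{holder} combines the rounding argument of Beck and Fiala \cite{BF} with Moser's flow \cite{Mos}. A reader interested only in that theorem needs only Remark \ref{facts} and Lemma \ref{round}.

\section{Preliminaries}

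Throughout, $n,N\in\mathbb N$, functions take values in $\R^N$ unless the context says otherwise, and $\Gamma(f)$ is the graph of $f$. The closed ball is $B_r(x)$, and $f_\#\mu$ is the image of a measure $\mu$. The \emph{graph measure} of $f$ is the image of $\mu$ under $x\mapsto(x,f(x))$.

Cubes have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $cQ$ is the concentric cube of side $c\,\ell(Q)$. The double $2Q$ is always taken open. For $j\ge0$, $\D_j$ is the family of half-open dyadic cubes of side $2^{-j}$, $\D_j(A)$ consists of those meeting $A$, and $Q_j(x)$ is the one containing $x$. Constants in $\lesssim$ and $\approx$ may depend on the data of a statement, but not on scales or points.

\subsection{Dimensions, sets and functions}

\begin{rem}\label{facts}
We use the following standard facts \cite{Fal,Mat}. Let $E$ be a Borel set and $D,t>0$.

(a) If $\HH^D(E)>0$, there is a probability measure $\mu$ with compact support in $E$ and $\mu(B_r(x))\lesssim r^D$. If $D<\dim_HE$, then $E$ has a compact subset with $0<\HH^D<\infty$. If $E$ is uncountable, it has a nonempty compact perfect subset.

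(b) Let $\tau$ be a nonzero finite measure carried by $E$. If $\tau(B_r(x))\lesssim r^t$, then $\HH^t(E)>0$. If $\sup_x\tau(B_r(x))=o(r^t)$, then $E$ is not $\sigma$-finite for $\HH^t$. If $\iint|x-y|^{-t}\,d\tau\,d\tau<\infty$, then $\dim_HE\ge t$.

(c) If $\HH^D(A)=0$, then $\HH^{D+N}(A\times\R^N)=0$. Every $f$ defined on $A$ satisfies $\dim_HA\le\dim_H\Gamma(f)\le\dim_HA+N$.
\end{rem}

\begin{defn}
Let $0<d\le n$. A compact set $K\subset\R^n$ is a \emph{$d$-set} if it is the support of a measure $\mu_K$ with $\mu_K(B_r(x))\approx r^d$ for $x\in K$ and $0<r\le1$.
\end{defn}

For such a set $0<\HH^d(K)<\infty$ and $\#\D_j(K)\approx2^{jd}$. Moreover, for $j\le k$ a cube of $\D_j$ contains $\lesssim2^{(k-j)d}$ cubes of $\D_k(K)$.

The first lemma reduces vector-valued aggregation to the stacking of intervals.

\begin{lem}\label{aggr}
Let $K$ be a $d$-set, $t>d$, $k\ge0$, and let $f$ be defined on $A\subset K$. Suppose that points $z_Q\in\R^N$, $Q\in\D_k(A)$, and numbers $c_Q\ge0$ satisfy
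\[
|f(x)-z_{Q_k(x)}|^N\le\sum_{j\ge k}c_{Q_j(x)},\qquad x\in A.
\]
Then, with constants independent of $k$,
\[
\HH^t_{C2^{-k}}(\Gamma(f))\lesssim2^{-k(t-d)}+\sum_{j\ge k}2^{-j(t-N)}\sum_{Q\in\D_j(A)}c_Q .
\]
\end{lem}

\begin{proof}
Fix a $(1/N)$-H\"older loop, based at $0$, which fills $[-1,1]^N$. Run through its dilate by $2^i$ during the time interval $[2^{iN},2^{(i+1)N}]$, for each $i\in\Z$. This gives a $(1/N)$-H\"older map $\Pi:[0,\infty)\to\R^N$ with $\Pi(0)=0$ such that every $z$ equals $\Pi(v)$ for some $v\le4^N|z|^N$.

To $Q\in\D_j(A)$, $j\ge k$, attach a half-open interval $I_Q$ of length $4^Nc_Q+\ell(Q)^N$. It starts at $0$ if $j=k$, and where the interval of the parent of $Q$ ends otherwise. For $x\in A$, the intervals $I_{Q_j(x)}$ cover $[0,4^N|f(x)-z_{Q_k(x)}|^N]$. Hence $\Gamma(f)$ is covered by the sets $Q\times(z_{Q'}+\Pi(I_Q))$, where $Q\subset Q'\in\D_k$. Cutting $I_Q$ into pieces of length at most $\ell(Q)^N$, we cover each of these by $\lesssim1+\ell(Q)^{-N}c_Q$ sets of diameter $\lesssim\ell(Q)$. Now sum over $Q$.
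\end{proof}

\begin{lem}\label{digits}
Let $\kappa\ge0$, and let $\mu$ be a probability measure on a compact set $Z\subset\R^n$ with $\sup_x\mu(B_r(x))=o(r^\kappa)$. Then some continuous function on $Z$ has a graph which is not $\sigma$-finite for $\HH^{\kappa+N}$.
\end{lem}

\begin{proof}
Choose $1\le j_1<j_2<\cdots$ such that $\mu(Q)\le4^{-Nk}2^{-j\kappa}$ for $Q\in\D_j$ and $j\ge j_k$. Since $\mu$ has no atoms, we can define inductively Borel maps $\theta_k:Z\to\{0,1\}^N$ which are uniformly distributed on each set of the partition generated by $\D_{j_k}$ and $\theta_1,\dots,\theta_{k-1}$. Put $g=\sum_k2^{-k}\theta_k$.

If $j_k\le j<j_{k+1}$ and $Q\in\D_j$, prescribing $\theta_1,\dots,\theta_j$ determines a subset of $Q$ of measure at most
\[
2^{-N(j-k)}\mu(Q)\le2^{-Nk}2^{-j(\kappa+N)}.
\]
The part of $\Gamma(g)$ in a ball of radius $2^{-j}$ lies over a bounded number of such subsets. So the graph measure of balls of radius $r$ is $o(r^{\kappa+N})$, uniformly. By the theorems of Luzin and Tietze, $g$ agrees with a continuous function on a set of positive measure. Apply Remark \ref{facts}(b).
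\end{proof}

Fix a smooth probability density $\vartheta$ on $\R^N$ which is positive for $|y|<3$ and zero elsewhere. The letters $\xi_Q$ always denote independent random vectors with density $\vartheta$. For a dyadic cube $Q$, let $\varphi_Q$ be a rescaled translate of a fixed smooth function, with $0\le\varphi_Q\le1$, equal to $1$ on $Q$ and to $0$ outside $2Q$. Put
\[
e_j:=\sum_{Q\in\D_j}\xi_Q\varphi_Q .
\]
Every realization satisfies $|e_j|\le R_0:=3\cdot2^n$ and $\Lip e_j\lesssim2^j$. For fixed $x$, the vector $e_j(x)$ is the sum of $\xi_{Q_j(x)}$ and an independent vector.

\begin{lem}\label{round}
Let $\mu$ be a compactly supported probability measure with $\mu(B_r(x))\lesssim r^d$. Let $\Phi_\alpha(x,z)$ be finitely many real Borel functions, continuous in $z$, with
\[
\sum_\alpha\sup_{|z|\le R_0}|\Phi_\alpha(x,z)|\le A\qquad\text{for $\mu$-almost all $x$.}
\]
Put $X_\alpha=\int\Phi_\alpha(x,e_j(x))\,d\mu(x)$. Then some realization of $e_j$ satisfies $|X_\alpha-\E X_\alpha|\le CA2^{-jd}$ for all $\alpha$, where $C$ depends only on $n$ and $\mu$.
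\end{lem}

\begin{proof}
We first recall the argument of \cite{BF}. Let $Y_i=(Y_{i\alpha})_\alpha$ be finitely many random vectors with $|Y_{i\alpha}|\le y_{i\alpha}$ and $\sum_\alpha y_{i\alpha}\le M$ for each $i$. We claim that one can choose a value of each $Y_i$ so that every coordinate of $\sum_i(Y_i-\E Y_i)$ has modulus at most $2M$.

Write each $\E Y_i$ as a finite convex combination of values of $Y_i$. Call $i$ \emph{floating} if at least two of its weights are positive. Call $\alpha$ \emph{active} if the sum of $y_{i\alpha}$ over the floating $i$ exceeds $M$. As long as there are floating indices, they outnumber the active ones. We can therefore move the positive weights along a line, preserving their sum for each $i$ and the active coordinates of the total, until one more weight vanishes. Repeat until nothing floats. A coordinate changes only after it has become inactive, and then by at most $2M$ in all. This proves the claim.

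Only finitely many $Q\in\D_j$ have $\mu(2Q)>0$. Split them, by the parity of their positions, into $2^n$ classes in each of which the doubles are disjoint. We fix the $\xi_Q$ one class at a time. With the earlier classes fixed, average $X_\alpha$ over the later ones. The result is a constant plus a sum, over the current class, of terms $Y_{Q\alpha}(\xi_Q)$, namely the integrals over $2Q$. They satisfy
\[
|Y_{Q\alpha}|\le y_{Q\alpha}:=\int_{2Q}\sup_{|z|\le R_0}|\Phi_\alpha(x,z)|\,d\mu(x),\qquad\sum_\alpha y_{Q\alpha}\lesssim A2^{-jd}.
\]
By the claim, the class can be fixed so that all conditional expectations change by $\lesssim A2^{-jd}$.
\end{proof}

\begin{defn}
A \emph{scheme} in a compact set $E'$ is a sequence of finite families $T_j$, $j\ge0$, of closed cubes meeting $E'$, with the following properties.
\begin{itemize}
\item The cubes of $T_j$ have the same side $\ell_j$ and pairwise disjoint doubles. The $\ell_j\le1$ are strictly decreasing powers of $2$.
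\item $T_0$ has one element. Each $Q\in T_{j+1}$ lies in a \emph{parent} $\hat Q\in T_j$, and each cube has a child.
\end{itemize}
Its \emph{limit set} is $Z=\bigcap_j\bigcup_{Q\in T_j}Q\subset E'$.
\end{defn}

Points in different cubes of $T_j$ are at distance at least $\ell_j$.

\begin{lem}\label{scheme}
Let $0<D<D'$, and let $E'$ be compact with $\HH^{D'}(E')>0$. There are a scheme in $E'$ with $\ell_j=b^{-j}$, for some $b$, and a probability measure $\mu$ on $Z$ such that $0<\mu(Q)\lesssim\ell(Q)^D$ for all cubes of the scheme.
\end{lem}

\begin{proof}
Take $\mu_0$ from Remark \ref{facts}(a), with exponent $D'$, and a unit dyadic cube of positive mass. Let $b$ be a power of $2$ with $b^{D'-D}\ge2^n$. The $b^n$ half-open subcubes of a selected cube fall into $2^n$ parity classes. Keep the cubes of positive mass in the heaviest class, and share the $\mu$-mass of the parent among them in proportion to $\mu_0$. In generation $j$ this gives $\mu(Q)\lesssim2^{nj}\mu_0(Q)\lesssim b^{-jD}$. The closures of the selected cubes form the scheme.
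\end{proof}

\subsection{Function spaces}

Let $\sigma>0$, $0<p,q\le\infty$ and $\gamma=\sigma-n/p$. Membership of the Besov space $B:=B^\sigma_{pq}(\R^n)$ is understood componentwise. We use its description by sufficiently smooth compactly supported Daubechies wavelets \cite[Theorem 3.5]{Tri}, normalized in $L_\infty$. Each $g\in B$ is a sum $\sum_{j\ge0}g_j$, where $g_j$ collects the wavelets of level $j$. If $\Lambda_j$ is the sequence of coefficients of that level, then
\[
\|g\|_B\approx\big\|\big(2^{j\gamma}\|\Lambda_j\|_{\ell_p}\big)_j\big\|_{\ell_q},
\]
and every sequence for which the right side is finite occurs. The partial sum $S_j=g_0+\dots+g_j$ is given by a kernel of size $\lesssim2^{jn}$ and range $\lesssim2^{-j}$ which reproduces constants. So $S_j\to g$ locally uniformly if $g$ is continuous. We write $X$ for the complete space of bounded continuous functions in $B$, with the quasi-norm $\|\cdot\|_B+\|\cdot\|_\infty$.

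\begin{defn}
Let $K$ be a $d$-set, $s>0$ and $\sigma=s+(n-d)/p$. As in \cite{CC}, $\BB^s_{pq}(K)$ is the space of traces on $K$ of the elements of $B$. For $p=\infty$ the trace is the restriction. For $p<\infty$ it is obtained by extending the restriction of Schwartz functions continuously to an operator $B^{\sigma'}_{pp}(\R^n)\to L_p(\mu_K)$, where $(n-d)/p<\sigma'<\sigma$.
\end{defn}

Since $\|g_j\|_{L_p(\mu_K)}\lesssim2^{-jd/p}\|\Lambda_j\|_{\ell_p}$, the trace of $g$ is $\sum_jg_j|_K$, with convergence in $L_p(\mu_K)$. For continuous $g$ it is therefore $g|_K$. Also, a bounded $s$-H\"older function, $s<1$, restricts to an element of $\BB^s_{p\infty}(K)$ for every $p$. Indeed, its coefficients are $\lesssim2^{-js}$, and one may keep only the $\lesssim2^{jd}$ wavelets of level $j$ whose supports meet $K$.

All our upper bounds come from the next inequality. It does not require a continuous trace to have a continuous extension.

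\begin{lem}\label{two}
Let $f$ be the restriction to a set $E$ of a continuous function in $B$, or a continuous function in $\BB^s_{pq}(K)$, in which case put $E=K$. There are numbers $a_Q\ge0$ and a positive sequence $(\eps_j)\in\ell_q$ such that
\begin{equation}\label{coef}
2^{j\gamma}\|(a_Q)_{Q\in\D_j}\|_{\ell_p}\le\eps_j
\end{equation}
and, with $a_j(x):=a_{Q_j(x)}$,
\begin{equation}\label{twopoint}
|f(x)-f(y)|\le\sum_{j\ge0}\min\{1,2^j|x-y|\}\,\big(a_j(x)+a_j(y)\big),\qquad x,y\in E .
\end{equation}
\end{lem}

\begin{proof}
Let $f$ be the restriction or the trace of $g\in B$. For $Q\in\D_j$ let $Q^*$ be the closed $2^{-j}$-neighbourhood of $Q$, and put $a_Q=\sup_{Q^*}(|g_j|+2^{-j}|\nabla g_j|)$. Each $a_Q$ is controlled by boundedly many neighbouring coefficients, which gives \eqref{coef}. The $j$th term in \eqref{twopoint} bounds $|g_j(x)-g_j(y)|$. So it suffices that $S_j(x)\to f(x)$ whenever $x\in E$ and $\sum_ja_j(x)<\infty$. For restrictions this is known.

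For traces with $p<\infty$, add the number $\min_{Q^*\cap K}|f-S_j|$ to $a_Q$ for each $Q\in\D_j(K)$. Since $\mu_K(Q^*)\gtrsim2^{-jd}$, the added numbers contribute $\lesssim2^{js}\|f-S_j\|_{L_p(\mu_K)}$ to the left side of \eqref{coef}. This sequence is in $\ell_q$, because $(2^{js}\|g_j\|_{L_p(\mu_K)})\in\ell_q$ and $s>0$. If $y_j\in Q_j(x)^*\cap K$ realizes the minimum, then
\[
|f(y_j)-S_j(x)|\le|f(y_j)-S_j(y_j)|+|S_j(y_j)-S_j(x)|\lesssim\sum_{i\le j}2^{i-j}a_i(x)\longrightarrow0 .
\]
Finally, $f(y_j)\to f(x)$ by continuity.
\end{proof}

We record three consequences. First, if $a_j\le M2^{-j\alpha}$ on $A\subset E$ for all $j$, then $f|_A$ is H\"older of every exponent in $(0,\alpha]\cap(0,1)$. Second, put
\[
\omega_k:=\sum_{j\le k}2^{j-k}a_j,\qquad F_k:=\sum_{j>k}a_j .
\]
The function $\omega_k$ is constant on each $Q\in\D_k$, and
\begin{equation}\label{local}
|f(x)-f(y)|\lesssim\omega_k(x)+F_k(x)+F_k(y),\qquad x,y\in Q\cap E .
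\end{equation}
Third, suppose that $u<\infty$ and $q\le\min\{1,u\}$. Let $w_j=1$ if $u\le1$, and $w_j=\eps_j^{1-u}$ if $u>1$. Subadditivity, or H\"older's inequality, gives
\begin{equation}\label{weights}
\Big(\sum_{j\ge k}a_j\Big)^u\lesssim\sum_{j\ge k}w_ja_j^u,\qquad\text{while}\qquad\sum_jw_j\eps_j^u<\infty .
\end{equation}

To construct functions, fix a real $\phi\in C_c^\infty((-1,1)^n)$ which equals $1$ on $[-\frac12,\frac12]^n$ and has vanishing moments up to order $n/p$. For a cube $Q$ with centre $x_Q$, put $\phi_Q=\phi((\cdot-x_Q)/\ell(Q))$. Consider finitely many cubes with sides of the form $2^{-k}$, $k\ge0$, those of equal side being disjoint. The atomic decomposition theorem \cite[Theorem 1.19]{Tri} gives
\begin{equation}\label{atoms}
\Big\|\sum_Qz_Q\phi_Q\Big\|_B\lesssim\Big\|\Big(2^{k\gamma}\|(z_Q)_{\ell(Q)=2^{-k}}\|_{\ell_p}\Big)_k\Big\|_{\ell_q}.
\end{equation}

\begin{defn}
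A \emph{cut-off} for a cube $Q$ of a scheme is a real smooth function $\chi$ which equals $1$ on $Q\cap Z$, vanishes outside $2Q$, and satisfies $|\chi|\le\|\phi\|_\infty$. The scheme is \emph{thin} if each of its cubes has cut-offs of arbitrarily small quasi-norm in $B$.
\end{defn}

For example, $\phi_Q$ is a cut-off for $Q$. So is a sum of cut-offs for finitely many disjoint descendants of $Q$ which cover $Q\cap Z$, and so is a convex combination of cut-offs.

\begin{lem}\label{ext}
If a scheme is thin, every continuous function on $Z$ extends to an element of $X$.
\end{lem}

\begin{proof}
Write the function as $\sum_iv_i$, where $\sum_i\|v_i\|_\infty<\infty$ and each $v_i$ is constant on the sets $Q\cap Z$ of some generation. Replace the indicators of these sets by cut-offs so small that the resulting extension of $v_i$ has quasi-norm at most $2^{-i}$ in $B$. Its supremum is $\lesssim\|v_i\|_\infty$, so the series of extensions converges in $X$.
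\end{proof}

\section{Main results and proofs}

For $d\ge0$ and $s>0$ put
\[
h(d,s):=\min\{d+N(1-s),\,d/s\}.
\]
If $s<1$, the minimum is $d+N(1-s)$ when $d\ge Ns$, and $d/s$ when $d\le Ns$. If $s\ge1$, then $h(d,s)\le d$. We begin with Kahane's bound.

\begin{prop}\label{kahane}
If $0<s\le1$, $\dim_HA\le d$ and $f$ is $s$-H\"older on $A$, then $\dim_H\Gamma(f)\le h(d,s)$.
\end{prop}

\begin{proof}
Over a set of diameter $r\le1$ the graph has diameter $\lesssim r^s$. It can also be covered by $\lesssim r^{-N(1-s)}$ sets of diameter $r$. Apply both observations to efficient coverings of $A$.
\end{proof}

\begin{thm}\label{holder}
Let $0<s<1$, $d>0$, and let $E\subset\R^n$ be a Borel set with $\HH^d(E)>0$. There is a bounded $s$-H\"older function $f:\R^n\to\R^N$ with
\[
\HH^{h(d,s)}(\Gamma(f|_E))>0 .
\]
If $d=Ns$, one can have $f(E)=[0,1]^N$.
\end{thm}

\begin{proof}
Take $\mu$ from Remark \ref{facts}(a). After restriction and normalization, we may assume that $\mu(P_0)=1$ for some $P_0\in\D_0$. Put $\beta=d-Ns$.

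\medskip\noindent\textbf{Case $\beta\ne0$.}
Let $\rho_j=2^{-js}$. Every realization of $f=\sum_{j\ge0}\rho_je_j$ is bounded and $s$-H\"older. We choose $e_0,e_1,\dots$ successively. Let $f_j=\sum_{i<j}\rho_ie_i$ be the part already chosen, and let $u_j(x,\cdot)$ be the density of the random tail $\sum_{i\ge j}\rho_ie_i(x)$. It is the convolution of $\rho_j^{-N}\vartheta(\cdot/\rho_j)$ with a probability measure. Thus $u_j\lesssim\rho_j^{-N}$, $|\nabla_yu_j|\lesssim\rho_j^{-N-1}$, and $u_j(x,\cdot)$ is supported in $B_{C\rho_j}(0)$. For a dyadic cube $P$ put
\[
U_j^P(y)=\int_Pu_j(x,y-f_j(x))\,d\mu(x).
\]
Integrating over a ball, we get for each fixed $c>0$
\begin{equation}\label{mass}
\mu\{x\in P:|f_j(x)-y|\le c\rho_j\}\lesssim\rho_j^N\|U_j^P\|_\infty .
\end{equation}
As a function of $e_j$, the quantity
\[
U_{j+1}^P(y)=\int_Pu_{j+1}\big(x,y-f_j(x)-\rho_je_j(x)\big)\,d\mu(x)
\]
has expectation $U_j^P(y)$. By \eqref{mass}, $|\nabla U^P_{j+1}|\lesssim\rho_j^{-1}\|U_j^P\|_\infty$ for every realization.

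Suppose first that $\beta>0$. For $0\le k\le j$, $m=j-k+1$, $P\in\D_k$ and $y\in m^{-2}\rho_j\Z^N$, consider
\[
\Phi_{P,y}(x,z)=m^{-2N-2}\,1_P(x)\,u_{j+1}(x,y-f_j(x)-\rho_jz).
\]
Only finitely many of these are nonzero for $x\in P_0$ and $|z|\le R_0$. Given $x$ and $k$, one cube $P$ and $\lesssim m^{2N}$ points $y$ contribute. So Lemma \ref{round} applies with $A\lesssim\rho_j^{-N}$. It provides $e_j$ such that $|U^P_{j+1}-U^P_j|\lesssim m^{2N+2}2^{-j\beta}$ at all the grid points. With the gradient bound, this gives
\begin{equation}\label{rec}
\|U^P_{j+1}\|_\infty\le(1+Cm^{-2})\|U^P_j\|_\infty+Cm^{2N+2}2^{-j\beta},
\end{equation}
where $C$ does not depend on $m$.

For $P\in\D_k$ we start from $\|U_k^P\|_\infty\lesssim\rho_k^{-N}\mu(P)\lesssim2^{-k\beta}$. Both $\sum m^{-2}$ and $\sum m^{2N+2}2^{-m\beta}$ converge, so \eqref{rec} yields $\|U_j^P\|_\infty\lesssim2^{-k\beta}$ for all $j\ge k$. The measures $U_j^P\,dy$ converge weakly to $f_\#(\mu|_P)$, which therefore has density $\lesssim2^{-k\beta}$. Hence the graph measure of a ball of radius $2^{-k}$ is $\lesssim2^{-k(\beta+N)}$. Since $\beta+N=h(d,s)$, Remark \ref{facts}(b) applies.

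If $\beta<0$, do the same with $P=P_0$ only and with a fixed $m$, so large that $1+Cm^{-2}<2^{-\beta}$. Then \eqref{rec} gives $\|U_j^{P_0}\|_\infty\lesssim2^{-j\beta}$. By \eqref{mass} and $\|f-f_j\|_\infty\lesssim\rho_j$,
\[
f_\#\mu(B_{\rho_j}(y))\lesssim\rho_j^N2^{-j\beta}=\rho_j^{d/s}.
\]
Thus even $f(E)$ has positive $\HH^{d/s}$ measure.

\medskip\noindent\textbf{Case $\beta=0$.}
Now the errors in \eqref{rec} are not summable, and we have to correct them at each step. Let $\T=\R^N/\Z^N$, with Haar measure $\LL$. Functions and measures on $\T$ are also regarded as periodic objects on $\R^N$. Let $\mu_g$ be the image of $\mu$ in $\T$ under $g$, and let $\vartheta_r$ be the periodization of $r^{-N}\vartheta(\cdot/r)$. Let $W$ be the $\infty$-Wasserstein metric: $W(\nu,\nu')\le\rho$ means that $\nu$ and $\nu'$ have a coupling carried by pairs at distance at most $\rho$.

We need two identities. First, for a random point $Y\in\T$ and a bounded random vector $V$, differentiation in $\tau$ gives
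\begin{equation}\label{flux}
\vartheta_r*\operatorname{law}(Y)-\vartheta_r*\operatorname{law}(Y+V)=\dv_y\,\E\int_0^1\vartheta_r(y-Y-\tau V)\,V\,d\tau .
\end{equation}
Second, let $u_0,u_1\ge c>0$ be smooth probability densities on $\T$ with $u_0-u_1=\dv w$. By the continuity equation, the time-one map $\Psi$ of the field $w/((1-\tau)u_0+\tau u_1)$ carries $u_0$ to $u_1$ \cite{Mos}. It satisfies
\begin{equation}\label{moser}
|\Psi-\mathrm{id}|\le\frac{\|w\|_\infty}c,\qquad
\log\Lip\Psi\le\frac{\|\nabla w\|_\infty}c+\frac{\|w\|_\infty\max_i\|\nabla u_i\|_\infty}{c^2}.
\end{equation}

\emph{Claim.} There is $C_0=C_0(n,N)\ge1$ with the following property. Let $0<\eps<1$ and $0<\rho\le\sqrt N$, and let $g:\R^n\to\R^N$ be Lipschitz with $W(\mu_g,\LL)\le\rho$. Then some $g'$ satisfies
\[
\|g'-g\|_\infty\le C_0\rho,\qquad W(\mu_{g'},\LL)\le C_0\eps\rho,\qquad\Lip g'\le C_0\Lip g+C_\eps\rho^{1-1/s},
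\]
with $C_\eps$ independent of $g$ and $\rho$.

To prove it, put $\tilde g=g+\rho e_j$, with $j$ to be chosen. The hypothesis implies that $\mu_g(B_{c\rho}(y))\approx\rho^N$ for each fixed $c\ge3/2$. The measure $\E\mu_{\tilde g}$ has density $u=\vartheta_\rho*\nu$, where $\nu$ is the law of
\[
g(x)+\rho\big(e_j(x)-\xi_{Q_j(x)}\big),
\]
with $x$ distributed according to $\mu$ independently of the $\xi_Q$. For every $x$, the vector in parentheses has length at most $1/2$ with probability at least $c(n,N)>0$. Hence $\nu(B_{2\rho}(y))\gtrsim\rho^N$, and so $u\ge c_0$ for some $c_0\in(0,1]$. Also $W(\nu,\LL)\le(R_0+1)\rho$. Using \eqref{flux} with $Y$ uniform and $|V|\le(R_0+1)\rho$, we obtain
\[
u-1=\dv w,\qquad|w|\lesssim\rho,\qquad|\nabla w|\lesssim1,\qquad|\nabla u|\lesssim\rho^{-1}.
\]
By \eqref{moser} there is $\Psi$ carrying $u$ to $\LL$, with $|\Psi-\mathrm{id}|\lesssim\rho$ and $\Lip\Psi\lesssim1$. We lift it to $\R^N$ by the flow. All constants so far, including $c_0$, depend only on $n$ and $N$.

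Next we find a realization for which $\mu_{\tilde g}$ is close to $u$. Put
\[
J(y)=\int\!\!\int_0^1\vartheta_{\eps\rho}\big(y-g(x)-\tau\rho e_j(x)\big)\,\rho e_j(x)\,d\tau\,d\mu(x),\qquad J_0=J-\E J .
\]
Subtracting from \eqref{flux} its expectation over $e_j$, we get
\[
\vartheta_{\eps\rho}*u-\vartheta_{\eps\rho}*\mu_{\tilde g}=\dv J_0 .
\]
For every realization, $\|\nabla^lJ_0\|_\infty\le C_\eps\rho^{1-l}$ for $l=1,2$. Apply Lemma \ref{round} to the coordinates of $J(y)$, with $y$ in a grid of $\T$ of mesh $\approx\eta\rho$. Here $A\le C_{\eps,\eta}\rho^{1-N}$. Choose $j$ with $2^{-j}\approx\delta\rho^{1/s}$, so that $2^{-jd}\approx\delta^d\rho^N$. We obtain a realization with
\[
\|J_0\|_\infty\le(C_\eps\eta+C_{\eps,\eta}\delta^d)\rho .
\]
Take $\eta$ and then $\delta$ small, independently of $g$ and $\rho$. In view of $\|\nabla J_0\|_\infty^2\lesssim\|J_0\|_\infty\|\nabla^2J_0\|_\infty$, we can arrange that $|J_0|\le c_0\eps\rho$ and $|\dv J_0|\le c_0/2$.

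Both mollified densities are then at least $c_0/2$. By \eqref{moser}, their $W$-distance is at most $2\eps\rho$. Each mollification moves mass by at most $3\eps\rho$, so $W(\mu_{\tilde g},u)\le8\eps\rho$. Since $\Lip\tilde g\le\Lip g+C\delta^{-1}\rho^{1-1/s}$, the function $g'=\Psi\circ\tilde g$ proves the claim.

Because $s<1$, we can fix $\eps$ so that $\zeta=C_0\eps$ satisfies $\zeta\le1/2$ and $\zeta^{1-1/s}\ge2C_0$. Start from $g_0=0$ and apply the claim with $r_i=\sqrt N\zeta^i$ in the place of $\rho$. We get functions $g_i$ with
\[
W(\mu_{g_i},\LL)\le r_i,\qquad\|g_{i+1}-g_i\|_\infty\le C_0r_i,\qquad\Lip g_i\lesssim r_i^{1-1/s}.
\]
Their limit $g$ satisfies $|g(x)-g(y)|\lesssim r_i+r_i^{1-1/s}|x-y|$ for every $i$, so it is $s$-H\"older. Moreover $\mu_g=\LL$, so the compact set $g(\operatorname{supp}\mu)$ projects onto $\T$. Compose $g$ with $y\mapsto(2\operatorname{dist}(y_l,\Z))_{l=1}^N$. The result $f$ maps $E$ onto $[0,1]^N$, and its graph over $E$ has positive $\HH^N$ measure.
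\end{proof}

From now on $s$, $\gamma$, $H_0$ and $H$ are given by \eqref{par} and \eqref{H}. For $p<\infty$ we also put $\kappa:=-\gamma p=d-sp$.

\begin{thm}\label{upper}
Let $f$ and $E$ be as in Lemma \ref{two}, and let $d=\dim_HE$. Then $\dim_H\Gamma(f)\le H$. If $\gamma=0$ and $q\le1$, then moreover $\HH^u(\Gamma(f))=0$ for every finite $u\ge\max\{p,q\}$ with $u>d$.
\end{thm}

\begin{proof}
For $\alpha>0$ let $G_\alpha=\{x\in E:\sup_j2^{j\alpha}a_j(x)<\infty\}$. It is a countable union of sets on which $f$ is H\"older of every exponent in $(0,\alpha]\cap(0,1)$. By Proposition \ref{kahane},
\begin{equation}\label{piece}
\dim_H\Gamma(f|_A)\le\max\{d,h(D,\alpha)\}\qquad\text{if }A\subset G_\alpha\text{ and }\dim_HA\le D\le d .
\end{equation}
If $\gamma>0$, then $G_\gamma=E$ by \eqref{coef}. This settles the case $s=\gamma>0$, which includes $p=\infty$. If $s\le0$, then $d+N-s_+\min\{p,N\}=d+N$ is the trivial bound.

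Let now $s>\gamma_+$. For $\alpha\ge\gamma_+$ put $D(\alpha)=(\alpha-\gamma)p$, so that $D(s)=d$. By \eqref{coef}, the number of cubes $Q\in\D_j$ with $a_Q>2^{-j\alpha}$ is $\lesssim2^{jD(\alpha)}$. Each point of $E\setminus G_\alpha$ lies in infinitely many of these cubes. Hence
\[
\dim_H(E\setminus G_\alpha)\le D(\alpha).
\]
Take a partition $\gamma_+=\alpha_0<\dots<\alpha_L=s$. Apply \eqref{piece} to $G_s$ and to the sets $G_{\alpha_i}\setminus G_{\alpha_{i+1}}$ with $\alpha_i>0$, and let the mesh tend to $0$.

If $\gamma\le0$, there remains the set $E\setminus G_{\alpha_1}$, over which the graph has dimension at most $D(\alpha_1)+N$. We find that $\dim_H\Gamma(f)$ is at most the larger of $d$ and
\[
\max_{0\le\alpha\le s}\big(D(\alpha)+N(1-\alpha)\big)=d+N-s\min\{p,N\}.
\]

If $\gamma>0$, we get the larger of $d$ and $\max_{\gamma\le\alpha\le s}h(D(\alpha),\alpha)$. Here $D(\alpha)/\alpha\le d/s$. For $p\ge N$ we also have $D(\alpha)+N(1-\alpha)\le d+N(1-s)$. For $p<N$ we have $d/s<p<N$, and hence $d/s\le\max\{d,h(d,s)\}$. In both cases the bound is $H$.

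It remains to prove the last assertion, which also gives the second line of \eqref{H}. For $Q\in\D_j$ put $c_Q=w_ja_Q^u$, with $w_j$ as in \eqref{weights}. Since $\gamma=0$ and $u\ge p$, the sum $\Sigma$ of all the $c_Q$ is finite. Let $\nu(Q)=\sum_{R\subset Q}c_R$. By \eqref{weights},
\[
a_k+F_k\lesssim\nu(Q)^{1/u}\qquad\text{on }Q\in\D_k .
\]
Fix $\eta\in(d,u)$ and $M>\max\{1,\Sigma\}$. Consider the maximal dyadic cubes with $\nu(Q)>M\ell(Q)^\eta$. If $Q\in\D_k$ is one of them and $j<k$, then on $Q$
\[
a_j\lesssim(M2^{-j\eta})^{1/u}\le2^{(k-j)\eta/u}\nu(Q)^{1/u}.
\]
So $\omega_k\lesssim\nu(Q)^{1/u}$, and also $\ell(Q)^u\le\nu(Q)$. By \eqref{local}, the graph over $Q\cap E$ has diameter $\lesssim\nu(Q)^{1/u}$, with a constant independent of $M$.

Outside these cubes $a_j\lesssim(M2^{-j\eta})^{1/u}$ for all $j$. There the graph has dimension at most $du/\eta<u$, by Proposition \ref{kahane}. The maximal cubes are disjoint and satisfy $\ell(Q)^\eta\le\Sigma/M$. Hence
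\[
\HH^u_\infty(\Gamma(f))\lesssim\sum_{\ell(R)^\eta\le\Sigma/M}c_R ,
\]
which tends to $0$ as $M\to\infty$.
\end{proof}

A subset of $X$ is \emph{prevalent} \cite{HSY} if it contains a Borel set all of whose translates have full measure for some compactly supported probability measure on $X$. In particular, such a set is dense.

\begin{thm}\label{sharp}
Let $E\subset\R^n$ be an uncountable Borel set of dimension $d$, and let $\sigma>0$ and $0<p,q\le\infty$. Then $\dim_H\Gamma(f|_E)=H$ for a prevalent set of $f\in X$.
\end{thm}

\begin{proof}
By Theorem \ref{upper} and Remark \ref{facts}(c), we may assume that $H=H_0>d$, and only the lower bound is needed. Fix $0<t<H_0$ with $t\ne N$, and put $t_*=\min\{t,N\}$. We shall find a scheme in a compact subset of $E$, a probability measure $\mu$ on $Z$ without atoms, cut-offs $\chi_Q$ and numbers $\lambda_Q>0$ with two properties. For some $\eps>0$ and all realizations,
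\begin{equation}\label{norm}
\Big\|\sum_{Q\in T_j}\lambda_Q\xi_Q\chi_Q\Big\|_X\lesssim2^{-\eps j},
\end{equation}
and
\begin{equation}\label{energy}
\sum_{j\ge1}\sum_{Q\in T_j}\mu(Q)\,\mu(\hat Q)\,\ell_j^{t_*-t}\lambda_Q^{-t_*}<\infty .
\end{equation}

Granting this, let $\mathcal F=\sum_{j\ge1}\sum_{Q\in T_j}\lambda_Q\xi_Q\chi_Q$, and fix $g\in X$ and $c>0$. For distinct $x,y\in Z$, let $Q\in T_j$ be the first cube containing $x$ but not $y$. Then $y\in\hat Q$, $|x-y|\ge\ell_j$ and $\chi_Q(x)-\chi_Q(y)=1$. Since $\vartheta$ is bounded,
\[
\sup_{z\in\R^N}\E\big(\ell_j+|z+c\lambda_Q\xi_Q|\big)^{-t}\lesssim\ell_j^{t_*-t}\lambda_Q^{-t_*}.
\]
Conditioning on the other variables and using \eqref{energy}, we see that the graph measure of $g+c\mathcal F$ has finite expected $t$-energy.

Now take $t_i\uparrow H_0$ and independent series $\mathcal F_i$ for these exponents. Choose $c_i>0$ so small that $\sum_ic_i\mathcal F_i$ converges in $X$ uniformly over the realizations. Its law has compact support. By Fubini's theorem, for each $g\in X$ the function $g+\sum_ic_i\mathcal F_i$ almost surely has all the corresponding energies finite. This is a Borel condition, and it implies $\dim_H\Gamma\ge H_0$. It remains to give the constructions.

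\medskip\noindent\textbf{(a) $\gamma>0$, or else $d>0$, $s>0$ and $p\ge N$.}
Since $H_0>d$, we have $d>0$, $s<1$ and $H_0=h(d,s)$. Also $t_*\le p$, because $t<d/s<p$ when $\gamma>0$. Take the scheme of Lemma \ref{scheme} with $D<d$ so close to $d$ that $\alpha=\gamma+D/p>0$. Put
\[
\chi_Q=\phi_Q,\qquad\lambda_Q=\ell_j^{\gamma+\eps}\mu(\hat Q)^{1/p}.
\]
Then $\lambda_Q\lesssim\ell_j^{\alpha+\eps}$, and \eqref{atoms} gives \eqref{norm}. As $t_*\le p$, the $j$th term of \eqref{energy} is
\[
\lesssim\ell_j^{\,D+t_*-t-t_*(\alpha+\eps)} .
\]
When $D\to d$ and $\eps\to0$, the exponent tends to $d+t_*-t-t_*s$. This is positive because $t<h(d,s)$.

\medskip\noindent\textbf{(b) $\gamma<0$, $d>0$, and either $s\le0$ or $p<N$.}
Here $H_0=\min\{d,\kappa\}+N$. Choose $t-t_*<D<D'<\min\{d,\kappa\}$ and a compact $E'\subset E$ with $0<\HH^{D'}(E')<\infty$. We check that the scheme of Lemma \ref{scheme} is thin.

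A subset of $Z$ of diameter less than $\ell_i$ lies in one cube of $T_i$. So, for any cube $Q$ of the scheme and any large $I$, the compact set $Q\cap Z$ is covered by finitely many disjoint descendants $R$, of generations at least $I$, with $\sum\ell(R)^{D'}\lesssim1$. By \eqref{atoms},
\[
\Big\|\sum_R\phi_R\Big\|_B\lesssim\big\|\big(\ell_i^{(\kappa-D')/p}\big)_{i\ge I}\big\|_{\ell_q}\longrightarrow0\qquad(I\to\infty).
\]
We may therefore take $\lambda_Q=\ell_j^\eps$ and cut-offs so small that \eqref{norm} holds. The $j$th term of \eqref{energy} is $\lesssim\ell_j^{D+t_*-t-t_*\eps}$, which is summable for small $\eps$.

\medskip\noindent\textbf{(c) $\gamma=0$ and $p<N$, or else $\gamma\le0$ and $d=0$.}
If $\gamma<0$, then $H_0=N$, and we use the embedding $B^{n/p}_{p\infty}\hookrightarrow B$. So assume that $\gamma=0$. Then $H_0=\min\{N,u\}$, where $u=\max\{p,q\}$ if $q\le1$ and $u=\infty$ if $q>1$.

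We build a binary scheme of cubes centred on a compact perfect subset of $E$. Given $T_j$, take an integer $M_j\ge2^j$. For each $Q\in T_j$, pick two points of the perfect set in the interior of $2^{-M_j}Q$. Centre the children at these points, with $\ell_{j+1}$ so small that they lie in $2^{-M_j}Q$ and have disjoint doubles. Let $\mu(Q)=2^{-j}$ for $Q\in T_j$.

All the functions $\phi_{2^{-i}Q}$, $0\le i\le M_j$, are cut-offs for $Q$. We choose $\chi_Q$ as follows, and estimate $\|\sum_{Q\in T_j}\xi_Q\chi_Q\|_B$ by \eqref{atoms}.
\begin{itemize}
\item If $q\le1$ and $q\le p$, take $\chi_Q=\phi_Q$. The quasi-norm is $\lesssim2^{j/p}$.
\item If $p<q\le1$, take $\chi_Q=\phi_{2^{-i}Q}$ with a different $i$ for each $Q\in T_j$. The quasi-norm is $\lesssim2^{j/q}$.
\item If $q>1$, take $\chi_Q=M_j^{-1}\sum_{i=1}^{M_j}\phi_{2^{-i}Q}$. The quasi-norm is $\lesssim2^{j/p}M_j^{1/q-1}\le2^{-j}$ if $M_j$ is large. Summing over descendants, we see that in this case the scheme is thin.
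\end{itemize}
In each case the bound is $\lesssim2^{j/u}$. Take $t<v<u$ and $\lambda_Q=2^{-j/v}$. Then \eqref{norm} holds, and the $j$th term of \eqref{energy} is $\approx2^{-j(1-t/v)}$.

These three cases exhaust the parameters.
\end{proof}

\begin{cor}\label{dsets}
Let $K$ be a $d$-set, $s>0$ and $0<p,q\le\infty$. The maximum of $\dim_H\Gamma(f)$ over the continuous $f:K\to\R^N$ in $\BB^s_{pq}(K)$ exists and equals $H$.
\end{cor}

\begin{proof}
Restrictions of elements of $X$ belong to $\BB^s_{pq}(K)$. Apply Theorems \ref{upper} and \ref{sharp}.
\end{proof}

For $N=1$, $p\ge1$ and $s\le1$ we have $H=\min\{d+1-s,d/s\}$, the value found in \cite{CC}. We turn to the critical measure.

\begin{thm}\label{critical}
Let $K$ be a $d$-set, $s>0$ and $0<p,q\le\infty$, and assume that $H>d$. Let $f$ range over the continuous functions $K\to\R^N$ in $\BB^s_{pq}(K)$.
\begin{enumerate}
\item[\rm(i)] Suppose that $p>\min\{N,d/s\}$. If $q<\infty$, then $\HH^H(\Gamma(f))=0$ for all $f$. If $q=\infty$, this measure is finite for all $f$ and positive for some $f$.
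\item[\rm(ii)] Suppose that $p\le\min\{N,d/s\}$. Put $q_0=\min\{1,p\}$ if $sp<d$, and $q_0=1$ if $sp=d$. If $q\le q_0$, then $\HH^H(\Gamma(f))=0$ for all $f$. If $q>q_0$, then for some $f$ the graph is not $\sigma$-finite for $\HH^H$.
\end{enumerate}
\end{thm}

\begin{proof}
For a function $v\ge0$ which is constant on the cubes of $\D_j$, put
\[
\|v\|_{r,j}=\Big(2^{-jd}\sum_{Q\in\D_j(K)}v(Q)^r\Big)^{1/r}.
\]
Then $\|v\|_{r,k}\lesssim\|v\|_{r',j}$ for $r\le r'$ and $k\ge j$. By \eqref{coef}, $\|a_j\|_{p,j}\le2^{-js}\eps_j$.

We use two general observations. Suppose that $\|a_j\|_{r,j}\lesssim2^{-j\alpha}\eps'_j$, with $\alpha<1$ and $(\eps'_j)$ bounded. Summing a geometric series gives
\begin{equation}\label{low}
\|\omega_k\|_{r,k}\lesssim2^{-k\alpha}\delta_k,\qquad\delta_k:=\sup_j\min\{1,2^{(j-k)(1-\alpha)/2}\}\,\eps'_j .
\end{equation}
The sequence $(\delta_k)$ is bounded, and it tends to $0$ if $(\eps_j')$ does. Next, given $A\subset K$ and $Q\in\D_k(A)$, choose $y\in Q\cap A$ with $F_k(y)\le\inf_{Q\cap A}F_k+2^{-k}$, and put $z_Q=f(y)$. By \eqref{local},
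\begin{equation}\label{centre}
|f(x)-z_{Q_k(x)}|\lesssim2^{-k}+\omega_k(x)+F_k(x),\qquad x\in A .
\end{equation}

\medskip\noindent\textbf{Proof of (i).}
Here $H>d$ forces $s<1$ and $H=h(d,s)$. For the upper estimates we may lower $p$ to a finite value larger than $\min\{N,d/s\}$. Use \eqref{low} with $r=p$, $\alpha=s$ and $\eps'_j=\eps_j$. Note that $\eps_j\le\delta_k$ for $j\ge k$.

Suppose that $d\le Ns$, so that $H=d/s<p$ and $\gamma>0$. The graph over $Q\in\D_k(K)$ has diameter $\lesssim2^{-k}+\omega_k+\sum_{j>k}\max_Qa_j$. As a function of $Q$,
\[
\big\|\max\nolimits_Qa_j\big\|_{p,k}\le2^{(j-k)d/p}2^{-js}\eps_j\le2^{-ks}2^{-(j-k)\gamma}\delta_k .
\]
Since $H<p$, the sum of the $H$th powers of these diameters is $\lesssim2^{-k(H-d)}+\delta_k^H$.

Suppose that $d>Ns$, so that $H-N=d-Ns$ and $p>N$. For $j>k$ put $r_j=\delta_k2^{-(j+k)s/2}$. Let $b_j=a_j$ where $a_j>r_j$, and $b_j=0$ elsewhere. Since $\sum_{j>k}r_j\lesssim\delta_k2^{-ks}$, \eqref{centre} gives
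\[
|f-z_{Q_k}|^N\lesssim2^{-kN}+\omega_k^N+\delta_k^N2^{-ksN}+\sum_{j>k}(j-k)^{2N}b_j^N .
\]
Moreover,
\[
2^{-j(H-N)}\sum_{Q\in\D_j(K)}b_j(Q)^N\le(2^{js}r_j)^{N-p}\eps_j^p\le\delta_k^N2^{-(j-k)(p-N)s/2}.
\]
Lemma \ref{aggr} and \eqref{low} now yield $\HH^H_{C2^{-k}}(\Gamma(f))\lesssim2^{-k(H-d)}+\delta_k^N$.

In both cases, letting $k\to\infty$ shows that the measure is finite, and that it is zero if $q<\infty$. For $q=\infty$, the function of Theorem \ref{holder} restricts to an element of $\BB^s_{p\infty}(K)$ whose graph has positive measure.

\medskip\noindent\textbf{Proof of (ii) for $q\le q_0$.}
If $sp=d$, then $H=\max\{p,q\}$, and Theorem \ref{upper} applies. Let $sp<d$. Then $\kappa>0$ and $H=\kappa+N$, and $H>d$ means that $\alpha:=sp/N<1$.

Put $A_M=\{x\in K:\sup_ja_j(x)\le M\}$. Its complement in $K$ is covered by the cubes with $a_Q>M$, and for these $\sum\ell(Q)^\kappa\le M^{-p}\sum_j\eps_j^p$. The last sum is finite because $q\le p$. So $K\setminus\bigcup_MA_M$ is $\HH^\kappa$-null. By Remark \ref{facts}(c), it suffices to treat one set $A_M$.

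On $A_M$ we may replace $a_Q$ by $\min\{a_Q,M\}$. Then $\|a_j\|_{N,j}\lesssim2^{-j\alpha}\eps_j^{p/N}$, and \eqref{low} gives $\|\omega_k\|_{N,k}^N=o(2^{-ksp})$. Since $f$ is bounded and $p\le N$, \eqref{centre} and \eqref{weights} with $u=p$ give
\[
|f-z_{Q_k}|^N\lesssim2^{-kN}+\omega_k^N+\min\{1,F_k\}^N\lesssim2^{-kN}+\omega_k^N+\sum_{j>k}w_ja_j^p .
\]
By Lemma \ref{aggr},
\[
\HH^H_{C2^{-k}}(\Gamma(f|_{A_M}))\lesssim2^{-k(H-d)}+2^{ksp}\|\omega_k\|_{N,k}^N+\sum_{j>k}w_j\eps_j^p\longrightarrow0 .
\]

\medskip\noindent\textbf{Proof of (ii) for $q>q_0$.}
Now $H=\kappa+N$ with $0\le\kappa<d$. By Lemmas \ref{digits} and \ref{ext}, it suffices to find a thin scheme in $K$ whose limit set carries a probability measure with $\sup_x\mu(B_r(x))=o(r^\kappa)$. For $\kappa=0$ this was done in part (c) of the proof of Theorem \ref{sharp}.

Let $\kappa>0$, and let $b$ be a large power of $2$. Since $K$ is a $d$-set, a cube of side $\ell\le1$ centred on $K$ contains $\gtrsim b^d$ cubes of side $\ell/b$, centred on $K$ and with disjoint doubles. For large $b$ this is at least $L:=\lceil2b^\kappa\rceil$. Put $m_j=b^{j\kappa}\log(j+2)$, so that $m_j\le m_{j+1}\le Lm_j$.

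We build a scheme with $\ell_j=b^{-j}$ and $n_j=\#T_j$. Give every cube of $T_j$ one child if $n_j\ge m_{j+1}$, and $L$ children otherwise. By induction, $m_j\le n_j\le Lm_j$. The measure with $\mu(Q)=1/n_j$ for $Q\in T_j$ therefore has the required decay.

To prove thinness, write $\phi_{Q,i}$ for the sum of the $\phi_R$ over the descendants $R\in T_i$ of $Q$. Fix $Q$ and let $J$ be large. If $q>1$, then \eqref{atoms} gives
\[
\Big\|\frac1J\sum_{i=J+1}^{2J}\phi_{Q,i}\Big\|_B\lesssim J^{1/q-1}(\log J)^{1/p}\longrightarrow0 .
\]
If $q>p$, list the descendants of $Q$ in $T_J$ as $R_1,R_2,\dots$; there are at most $n_J$ of them. The cube $R_l$ has $n_{J+l}/n_J$ descendants in $T_{J+l}$. Hence
\[
\Big\|\sum_l\phi_{R_l,J+l}\Big\|_B\lesssim n_J^{1/q-1/p}\big(\log(J+n_J+2)\big)^{1/p}\longrightarrow0 .
\]
Both functions are cut-offs for $Q$, so the scheme is thin.
\end{proof}

\begin{rem}
Continuity is not essential for the upper estimates. If $g\in B$ is locally integrable, then $S_j(x)$ converges to the precise value $\bar g(x)$ at every Lebesgue point $x$. So Lemma \ref{two} holds for $\bar g$ on its Lebesgue set. The only further property used above is boundedness, in Theorem \ref{critical}(ii), and it is obtained by restricting to the sets $\{|\bar g|\le M\}$. Hence the upper estimates of Theorems \ref{upper} and \ref{critical} hold for the graph of $\bar g$ over the Lebesgue points in $E$ or $K$. Taking for $K$ a cube, $N=1$, $0<s<1$ and $1\le p=q<\infty$, we recover \cite[Theorem 2.2]{DCM}.
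\end{rem}

\end{document}
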